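\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Gi}{Gi}
\DeclareMathOperator{\Hi}{Hi}
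\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quadratic KdV systems]{On growth and blow-up of solutions to quadratic Korteweg--de Vries systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of $N$ Korteweg--de Vries equations coupled through a quadratic flux. Their global theory, due for $N=2$ to Ash, Bona, Cohen and Wang, assumes a positive definite conserved quadratic form. We prove that this assumption is necessary as well as sufficient for all solutions to be bounded in $L^2$. When it fails, a generic solution in $H^s$ is unbounded, for every $s\ge0$. We also find, for each $N\ge2$, a nonempty open set of systems with smooth, finite energy, self-similar solutions that blow up in finite time. The decoupled system lies in the closure of this set. Thus an arbitrarily weak coupling of two real KdV equations can destroy global existence.
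\end{abstract}

\maketitle

\section{Introduction}

We consider the system of Korteweg--de Vries (KdV) equations
\begin{equation}\label{E:sys}
\pa_t u+\pa_x^3u+\pa_xF(u)=0,\qquad u(0)=u_0,
\end{equation}
where $x\in\R$, the unknown takes values in $\R^N$, and $F(u)=B(u,u)$ for a symmetric bilinear map $B:\R^N\times\R^N\to\R^N$. We identify the system with $F$ and denote the finite dimensional space of all such $F$ by $\cQ_N$.

For every $F$ the problem is locally well-posed in $L^2$ by the theory of Bourgain \cite{Bo} and Kenig, Ponce and Vega \cite{KPV}. We write $[0,T_{\max})$ for the maximal forward interval of existence. The space $L^2$ is subcritical for the scaling
\begin{equation}\label{E:scale}
u(t,x)\mapsto \nu^2u(\nu^3t,\nu x),
\end{equation}
and a solution continues as long as its $L^2$ norm is bounded. Our purpose is to understand how the growth of this norm depends on the coefficients.

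The answer is known for several kinds of coefficients. The simplest is the decoupled system
\begin{equation}\label{E:dec}
F(u)=(u_1^2,\dots,u_N^2),
\end{equation}
for which the $L^2$ norm is conserved. More generally, put $B_m=B(m,\cdot)$ for $m\in\R^N$, and let $S$ be a real symmetric matrix such that
\begin{equation}\label{E:sym}
SB_m\ \text{is symmetric for every }m\in\R^N .
\end{equation}
Then the trilinear form $u\cdot SB(v,w)$ is totally symmetric. Hence $u\cdot S\pa_xF(u)$ is an exact derivative, and $\int u\cdot Su\,dx$ is conserved. We call $F$ \emph{symmetrizable} if \eqref{E:sym} has a positive definite solution.

For $N=2$, write
\[
F(u)=(\lambda_1u_1^2+\lambda_2u_1u_2+\lambda_3u_2^2,\ \lambda_4u_1^2+\lambda_5u_1u_2+\lambda_6u_2^2).
\]
Symmetrizability then means that there is a solution of
\begin{equation}\label{E:BCW}
\begin{pmatrix}2\lambda_2&\lambda_5-2\lambda_1&-4\lambda_4\\ 4\lambda_3&2\lambda_6-\lambda_2&-2\lambda_5\end{pmatrix}
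\begin{pmatrix}c_1\\c_2\\c_3\end{pmatrix}=0,\qquad 4c_1c_3-c_2^2>0 .
\end{equation}
Under this condition Bona, Cohen and Wang \cite{BCW}, continuing the work of Ash, Cohen and Wang \cite{ACW}, proved global well-posedness in $H^s$ for $s>-3/4$. Bona, Chen and Karakashian \cite{BCK} studied the stability of solitary waves under the same condition. On the basis of numerical experiments, they raised the question of necessary and sufficient conditions for global well-posedness \cite{BCK2}.

Much less is known when \eqref{E:BCW} fails. The standard example is
\begin{equation}\label{E:cKdV}
F(u)=(u_1^2-u_2^2,\ 2u_1u_2),
\end{equation}
which is the KdV equation for $u_1+iu_2$. It has solutions that blow up in finite time; see Birnir \cite{Bi} and Bona and Weissler \cite{BW}. These solutions come from complete integrability, and the systems obtained from \eqref{E:cKdV} by linear changes of unknowns form a set of codimension two in $\cQ_2$. To our knowledge, two questions have remained open. Is \eqref{E:BCW} necessary for the boundedness of solutions? Can blow-up persist under all small changes of the coefficients? We answer both affirmatively.

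\subsection{Characterization of the systems with bounded solutions}

\begin{theorem}\label{T:growth}
Let $F\in\cQ_N$. The following are equivalent.
\begin{enumerate}
\item $F$ is symmetrizable.
\item There is $C>0$ such that every $L^2$ solution is global and satisfies $\norm{u(t)}_{L^2}\le C\norm{u_0}_{L^2}$ for $t\ge0$.
\item There is a nonempty open set of data in $L^2$ for which the solution is bounded in $L^2$ on $[0,T_{\max})$.
\end{enumerate}
If $F$ is not symmetrizable, then for every $s\ge0$ the set
\begin{equation}\label{E:generic}
\Big\{u_0\in H^s\ \Big|\ \sup_{0\le t<T_{\max}}\norm{u(t)}_{H^s}=\infty\Big\}
\end{equation}
is a dense $G_\delta$ subset of $H^s$.
\end{theorem}

The implication from (1) to (2) is the conservation law recalled above. The new part is the last assertion, which gives the converse.

\begin{remark}\label{R:tri}
The theorem does not say whether the growth takes finite or infinite time. For instance, $F(u)=(0,u_1^2)$ is not symmetrizable, but all its solutions are global, since the system can be solved by one application of Duhamel's formula.
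\end{remark}

\subsection{Results on finite time blow-up}

Let $N\ge2$. We say that $F$ \emph{admits self-similar blow-up} if there is a nonzero $V\in H^\infty(\R;\R^N)$ such that
\begin{equation}\label{E:ss}
u(t,x)=\frac1{(T-t)^{2/3}}V\Big(\frac{x}{(T-t)^{1/3}}\Big),\qquad t<T,
\end{equation}
solves \eqref{E:sys}. Here $H^\infty=\bigcap_sH^s$. For such a solution,
\[
\norm{u(t)}_{L^2}=(T-t)^{-1/2}\norm V_{L^2},\qquad \norm{u(t)}_{L^\infty}=(T-t)^{-2/3}\norm V_{L^\infty}.
\]
By taking $T$ large, we can make the initial data small in any given $H^s$ with $s\ge0$.

Let $\cB_N\subset\cQ_N$ be the \emph{interior} of the set of systems that admit self-similar blow-up. For $\mu,p\in\R$ we introduce the model system
\begin{equation}\label{E:model}
F_{\mu,p}(u)=(u_1^2+2u_1u_2+pu_2^2,\ \mu u_1u_2,\ 0,\dots,0).
\end{equation}

\begin{theorem}\label{T:blowup}
Let $N\ge2$ and $p\in\R$. There is $\delta_0>0$ such that $F_{\mu,p}\in\cB_N$ whenever $2-\delta_0<\mu<2$.
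\end{theorem}

The set $\cB_N$ is invariant under invertible linear changes of the unknowns. This leads to the following consequence.

\begin{corollary}\label{C:weak}
\begin{enumerate}
\item The closure of $\cB_2$ contains every $F\in\cQ_2$ for which there is $e\in\R^2$ with $F(e)=e$ and $\tr DF(e)=4$. In particular it contains \eqref{E:cKdV}.
\item For every $N\ge2$, the closure of $\cB_N$ contains the decoupled system \eqref{E:dec}.
\end{enumerate}
\end{corollary}

\subsection{Methods}

To prove Theorem \ref{T:growth}, we send a high frequency wave packet through a sequence of long waves. A long wave in the direction $m$ multiplies the amplitude of the packet by $e^{-iB_m}$. These matrices generate a bounded group only if $F$ is symmetrizable. Amplification along rays is the mechanism behind Mizohata's condition for linear dispersive equations \cite{Mi}. The passage from instability to unbounded orbits by Baire's theorem is in the spirit of Hani \cite{Ha}.

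Theorem \ref{T:blowup} exploits an \emph{indefinite} conserved form. For $\mu=2+\delta\ne0$, the model system conserves the integral of
\begin{equation}\label{E:q}
q(u)=-\frac\delta2u_1^2+2u_1u_2-\frac{2+p\delta}{\mu}u_2^2 .
\end{equation}
Indeed, if $S$ is the matrix of $q$, then the $(1,2)$ and $(2,1)$ entries of $S\,DF_{\mu,p}(u)$ both equal $2u_1-p\delta u_2$. When $\delta=0$, the form vanishes on the KdV solitons in the first component. Its conservation therefore does not prevent these solitons from concentrating. We show that a branch of self-similar profiles bifurcates from the soliton, and we use \eqref{E:q} to find the direction of the branch.

The closest earlier construction is that of Koch \cite{Ko} for the scalar generalized KdV equation, where the bifurcation occurs at the $L^2$-critical power. We take from it the form of the profile equation and the use of Airy and Scorer functions. In our case the equation stays subcritical, the degeneracy comes from the coupling, and the profile lies in $L^2$. The reduction to model systems by linear changes of unknowns, which we use for Corollary \ref{C:weak}, is of the kind carried out for cubic Klein--Gordon systems by Masaki, Segata and Uriya \cite{MSU}.

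\subsection{A summary}

Theorem \ref{T:growth} decides the question of $L^2$ boundedness for every system \eqref{E:sys}. Theorem \ref{T:blowup} shows that global well-posedness fails on an open set of coefficients. We do not obtain a complete classification of the globally well-posed systems, and by Remark \ref{R:tri} it would differ from the classification in Theorem \ref{T:growth}. Nor do we study the stability of \eqref{E:ss} under perturbations of the data.

Theorem \ref{T:growth} is proved in Section \ref{S:growth}. Section \ref{S:pre} contains the linear theory and the regularity theory for the profile equation. We prove Theorem \ref{T:blowup} in Section \ref{S:blowup} and Corollary \ref{C:weak} in Section \ref{S:cor}. Throughout, $\jb y=(1+y^2)^{1/2}$ and $y_+=\max(y,0)$.

\section{Proof of Theorem \ref{T:growth}}\label{S:growth}

\subsection{Local theory}

Let $X^{0,\theta}$ be the space with norm $\norm{\jb{\tau-\xi^3}^\theta\hat f(\tau,\xi)}_{L^2}$. By \cite{KPV}, there are $\frac12<\theta<\theta'<1$ such that
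\begin{equation}\label{E:bil}
\norm{\pa_x(fg)}_{X^{0,\theta'-1}}\lesssim\norm f_{X^{0,\theta}}\norm g_{X^{0,\theta}}.
\end{equation}
This estimate applies to each term of $\pa_xF(u)$, whatever the coefficients are. We record its standard consequences.

\begin{proposition}\label{P:local}
\begin{enumerate}
\item For $u_0\in L^2$ there is a maximal solution in $C([0,T_{\max});L^2)$, unique among solutions that lie in $X^{0,\theta}$ locally in time. If $T_{\max}<\infty$, its $L^2$ norm is unbounded. Regularity in $H^s$, $s\ge0$, persists. For $T<T_{\max}$, the map from data to $C([0,T];L^2)$ is defined and continuous in an $L^2$ neighborhood of $u_0$.
\item Given $R,T>0$, there are $C,\eps_0>0$ with the following property. Let $\tilde u\in C^1([0,T];H^\infty)$ satisfy $\sup_t\norm{\tilde u(t)}_{L^2}\le R$ and
\[
\eps:=\norm{u_0-\tilde u(0)}_{L^2}+\norm{\pa_t\tilde u+\pa_x^3\tilde u+\pa_xF(\tilde u)}_{L^2([0,T]\times\R)}\le\eps_0 .
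\]
Then $T_{\max}>T$ and $\sup_{[0,T]}\norm{u-\tilde u}_{L^2}\le C\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the usual contraction argument based on \eqref{E:bil}. Since $L^2_{t,x}\subset X^{0,\theta'-1}$, the same argument solves the equation with a forcing term of $L^2_{t,x}$ norm at most $1$ and data of norm at most $R+1$. The length of the time interval depends only on $R$ and $F$, and the solution is Lipschitz in the data and the forcing. By uniqueness, $\tilde u$ is this solution on each such interval. Finitely many iterations give (2).
\end{proof}

\subsection{A group attached to the system}

Extend $B$ bilinearly to $\C^N$. Let $\Gamma\subset GL_N(\C)$ be the set of finite products of the matrices $e^{-iB_m}$, $m\in\R^N$. It is a group, because $B_{-m}=-B_m$.

\begin{lemma}\label{L:group}
If $\Gamma$ is bounded, then $F$ is symmetrizable.
\end{lemma}

\begin{proof}
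The closure of $\Gamma$ is a compact group. Averaging over it, we obtain a positive definite Hermitian matrix $H$ with $g^*Hg=H$ for all $g\in\Gamma$. Take $g=e^{-itB_m}$ and differentiate at $t=0$. Since $B_m$ is real, this gives $B_m^{\mathsf T}H=HB_m$. Hence $S=\Re H$ is a positive definite solution of \eqref{E:sym}.
\end{proof}

\subsection{Amplification of wave packets}

\begin{lemma}\label{L:packet}
Let $M\in C_c^\infty(\R;\R^N)$ and $T>0$. Let $a(t,X)$ solve
\begin{equation}\label{E:transport}
\pa_ta-3\pa_Xa+2iB_{M(X)}a=0,\qquad a(0)\in C_c^\infty(\R;\C^N).
\end{equation}
Put $X=x/n^2$, $\vartheta=nx+n^3t$, and
\[
v_n(t,x)=n^{-1}\big(M(X)+2\Re(a(t,X)e^{i\vartheta})\big).
\]
For large $n$, the solution $u^{(n)}$ of \eqref{E:sys} with data $v_n(0)$ exists on $[0,T]$, and $\sup_{[0,T]}\norm{u^{(n)}-v_n}_{L^2}=O(n^{-3})$.
\end{lemma}

\begin{proof}
Let $w_n=\frac23n^{-4}\Re(B(a,a)e^{2i\vartheta})$. Uniformly on $[0,T]\times\R$ we have
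\begin{align*}
(\pa_t+\pa_x^3)v_n&=2n^{-1}\Re\big((\pa_ta-3\pa_Xa)e^{i\vartheta}\big)+O(n^{-4}),\\
(\pa_t+\pa_x^3)w_n&=2n^{-1}\Re\big(-2iB(a,a)e^{2i\vartheta}\big)+O(n^{-4}),\\
\pa_xF(v_n+w_n)&=2n^{-1}\Re\big(2iB(M,a)e^{i\vartheta}+2iB(a,a)e^{2i\vartheta}\big)+O(n^{-4}).
\end{align*}
By \eqref{E:transport}, the sum of the three lines is $O(n^{-4})$. All these functions are supported in an interval of length $O(n^2)$. Thus $v_n+w_n$ is bounded in $L^2$ uniformly in $n$, while its residual and $w_n$ are $O(n^{-3})$ in $L^2$. We conclude by Proposition \ref{P:local}(2).
\end{proof}

\begin{proposition}\label{P:inflate}
Suppose that $F$ is not symmetrizable. Let $s\ge0$ and $\eps,R>0$. There is a solution $w$ with $w(0)\in C_c^\infty$ and $\norm{w(0)}_{H^s}<\eps$, such that $\norm{w(t_0)}_{H^s}>R$ for some $t_0\in(0,T_{\max})$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:group}, there is $g=e^{-iB_{m_k}}\cdots e^{-iB_{m_1}}$ with operator norm $\norm g>\max(1,2^{s+2}R/\eps)$. Fix $\rho\in C_c^\infty((0,1);\R)$ with $\int\rho=3/2$, and set
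\[
M(X)=\sum_{j=1}^k\rho(X+j)m_j,\qquad a(0,X)=\rho(X)a_0,\qquad T=\frac{k+1}3 .
\]
Choose $a_0\in\C^N$ so that $|ga_0|=\norm g|a_0|$ and $\norm{a(0)}_{L^2}=\norm M_{L^2}=:A$.

Each characteristic of \eqref{E:transport} that starts in $(0,1)$ crosses the $k$ bumps of $M$ in turn before time $T$. The $j$-th crossing multiplies $a$ by $e^{-iB_{m_j}}$. Therefore
\[
a(T,X)=\rho(X+k+1)ga_0,\qquad \norm{a(T)}_{L^2}=\norm gA .
\]

Let $u^{(n)}$ be given by Lemma \ref{L:packet}. Define $\nu=\nu_n>0$ by $\nu^{3/2}\jb{n\nu}^s=\eps/(4A)$, and let $w^{(n)}$ be the rescaling \eqref{E:scale} of $u^{(n)}$. The sequence $\nu_n$ is bounded. The three terms of $w^{(n)}(0)$ have $L^2$ norm $\nu^{3/2}A$. Their Fourier transforms are Schwartz profiles of width $\nu/n^2\to0$, centered at $0$ and $\pm n\nu$. Hence
\[
\limsup_{n\to\infty}\norm{w^{(n)}(0)}_{H^s}\le\tfrac34\eps .
\]
On the other hand, by Lemma \ref{L:packet}, the $L^2$ norm of the part of $u^{(n)}(T)$ with frequencies in $[n/2,\infty)$ tends to $\norm gA$. Consequently
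\[
\liminf_{n\to\infty}\norm{w^{(n)}(\nu^{-3}T)}_{H^s}\ge 2^{-s}\frac{\eps}{4A}\norm gA>R .
\]
We take $w=w^{(n)}$ with $n$ large.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
The conservation law extends from $H^\infty$ solutions to $L^2$ solutions by continuity. So (1) implies (2), which implies (3). It remains to prove the last assertion, since the case $s=0$ of it shows that (3) implies (1).

Suppose that $F$ is not symmetrizable. For a positive integer $R$, let $\mathcal A_R$ be the set of $u_0\in H^s$ with $\norm{u(t)}_{H^s}\le R$ on $[0,T_{\max})$. These data give global solutions. The set $\mathcal A_R$ is closed in $H^s$, by continuity of the flow in $L^2$ and lower semicontinuity of the $H^s$ norm. The set \eqref{E:generic} is the complement of $\bigcup_R\mathcal A_R$. By Baire's theorem, it suffices to show that each $\mathcal A_R$ has empty interior.

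Assume instead that $\mathcal A_R$ contains a ball of radius $\eps$ about some $u_0$. We may take $u_0$ to be a Schwartz function. Let $u$ be the corresponding global solution, and let $w,t_0$ be given by Proposition \ref{P:inflate}. The solution $u^h$ with data $u_0+w(0,\cdot-h)$ satisfies $\norm{u^h(t_0)}_{H^s}\le R$ for all $h\in\R$.

The function $u(t,x)+w(t,x-h)$ has residual $2\pa_xB(u,w(\cdot,\cdot-h))$. Since $u,w\in C([0,t_0];H^\infty)$, this residual tends to zero in $L^2([0,t_0]\times\R)$ as $h\to\infty$. By Proposition \ref{P:local}(2),
\[
u^h(t_0,\cdot+h)=u(t_0,\cdot+h)+w(t_0)+o_{L^2}(1)\rightharpoonup w(t_0)\quad\text{weakly in }L^2 .
\]
Thus $\norm{w(t_0)}_{H^s}\le R$, which is a contradiction.
\end{proof}

\section{Preliminaries for the construction of profiles}\label{S:pre}

\subsection{The profile equation}

Let $0<b\le1/8$. We look for a solution of the form
\begin{equation}\label{E:ansatz}
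u(t,x)=\lambda^{-2}U(y),\qquad y=\frac x\lambda+\frac1b,\qquad\lambda=(3b(T-t))^{1/3}.
\end{equation}
This is \eqref{E:ss}, with $V$ obtained from $U$ by a translation and a scaling. Put
\[
\Lambda f=2f+yf',\qquad Jf=yf-\int_y^\infty f,\qquad A_b=-\pa_y^2+1-bJ .
\]
Then $(Jf)'=\Lambda f$ and $\pa_tu=\lambda^{-5}(b\Lambda U-U')$. Hence \eqref{E:ansatz} solves \eqref{E:sys} provided that
\begin{equation}\label{E:profile}
A_bU=F(U).
\end{equation}

We use four Banach spaces of continuous functions on $\R$, with norms
\begin{gather*}
\norm f_{\cX}=\sup(1+y_+)^2|f|,\qquad \norm f_{\cY}=\sup(1+y_+)^4|f|,\qquad\norm f_{\cE}=\sup e^{|y|/2}|f|,\\
\norm f_{\cX_b}=\sup\frac{|f|}{\omega_b},\qquad
\omega_b(y)=\begin{cases}(1+y)^{-2},&y\ge0,\\(1+b|y|)^{-1},&y\le0.\end{cases}
\end{gather*}
We have $\cE\subset\cY\subset\cX$, $\cE\subset\cX_b\subset\cX$ and $\cX\cdot\cX\subset\cY$, with constants independent of $b$. The operator $J$ is bounded from $\cE$ to $\cY$, and $|Jf(y)|\lesssim\jb y\norm f_\cX$. The operator $\cT_0=(1-\pa_y^2)^{-1}$, which is convolution with $\frac12e^{-|y|}$, is bounded on $\cE$.

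\subsection{The linear problem}

\begin{proposition}\label{P:linear}
For $f\in\cY$ there is a unique $h\in\cX\cap C^2$ with $A_bh=f$. We write $h=\cT_bf$. Uniformly in $0<b\le1/8$,
\begin{equation}\label{E:Tb}
\norm{\cT_bf}_{\cX_b}\lesssim\norm f_\cY .
\end{equation}
Moreover, for $f\in\cE$,
\begin{equation}\label{E:res}
\cT_bf=\cT_0f+b\cT_bJ\cT_0f,\qquad\norm{(\cT_b-\cT_0)f}_{\cX_b}\lesssim b\norm f_\cE .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to the Airy equation.}
Let $\sigma=b^{-2/3}\ge4$ and $z=\sigma(1-by)$, so that $y=\sigma^{1/2}(\sigma-z)$. We regard functions of $y$ also as functions of $z$. Put $W=-\int_y^\infty h$. Then $A_bh=\pa_y(-\pa_y^2W+(1-by)W)$, that is,
\begin{equation}\label{E:airy}
A_bh=b\,\pa_z(\pa_z^2W-zW),\qquad h=-\sigma^{-1/2}\pa_zW .
\end{equation}

Let $I_1(z)=\int_z^\infty\Ai$ and $I_2(z)=\int_0^z\Bi$. The Scorer functions are $\Gi=I_1\Bi+I_2\Ai$ and $\Hi=\Bi-\Gi$. They satisfy $\Gi''-z\Gi=-1/\pi$ and $\Hi''-z\Hi=1/\pi$. We use the following classical bounds \cite[\S\S9.7, 9.10, 9.12]{NIST}. For $z\ge0$, with $\zeta(z)=\frac23z^{3/2}$,
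\begin{equation}\label{E:pos}
\begin{gathered}
e^{\zeta}|I_1|+e^{-\zeta}|I_2|\lesssim\jb z^{-3/4},\qquad e^{\zeta}|\Ai'|+e^{-\zeta}|\Hi'|\lesssim\jb z^{1/4},\\
|\Gi'|\lesssim\jb z^{-2}.
\end{gathered}
\end{equation}
For $z\le0$,
\begin{equation}\label{E:neg}
|1-I_1|+|I_2|\lesssim\jb z^{-3/4},\qquad|\Ai'|+|\Gi'|\lesssim\jb z^{1/4},\qquad|\Hi'|\lesssim\jb z^{-2}.
\end{equation}
As $z\to-\infty$, the functions $\Ai,\Gi,\Hi$ tend to zero, and $\Hi'$ has a full asymptotic expansion in powers of $1/z$.

If $A_bh=0$, then $h$ is a linear combination of $\Ai',\Bi',\Hi'$. Every nontrivial combination of $\Ai'$ and $\Bi'$ is unbounded as $z\to-\infty$, while $\Hi'$ is bounded there and unbounded as $z\to+\infty$. This proves uniqueness in $\cX$.

\emph{Step 2: The Green function.}
Define
\[
G(z,r)=\begin{cases}-\pi I_1(r)\Hi(z),&z<r,\\ -\pi(1-I_1(r))\Gi(z)+\pi I_2(r)\Ai(z),&z\ge r.\end{cases}
\]
The second expression minus the first equals $\pi(I_1(r)\Bi(z)+I_2(r)\Ai(z)-\Gi(z))$. This vanishes at $z=r$ together with its $z$-derivative. Therefore
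\[
(\pa_z^2-z)G=\mathbf 1_{z>r}-I_1(r).
\]
Since $f$ is bounded and is integrable near $r=-\infty$, the function $W=b^{-1}\int G(z,r)f(r)\,dr$ is well defined. It satisfies $b\,\pa_z(\pa_z^2W-zW)=f$ and tends to zero as $z\to-\infty$. We set
\begin{equation}\label{E:formula}
h(z)=-\sigma\int_\R\pa_zG(z,r)f(r)\,dr .
\end{equation}
Once \eqref{E:Tb} is proved for this $h$, it follows that $W=-\int_y^\infty h$, and hence that $A_bh=f$.

\emph{Step 3: The uniform bound.}
Let $\varrho(z)=1+y_+=1+\sigma^{1/2}(\sigma-z)_+$. We have to show that
\begin{equation}\label{E:goal}
\sigma\int_\R|\pa_zG(z,r)|\varrho(r)^{-4}dr\lesssim
\begin{cases}\varrho(z)^{-2},&z\le\sigma,\\ \sigma/z,&z\ge\sigma.\end{cases}
\end{equation}
We use the facts that $\varrho(z)\approx\sigma^{1/2}(\sigma+|z|)$ for $z\le\sigma/2$, and that
\begin{equation}\label{E:rho}
\int_{-\infty}^z\varrho(r)^{-4}dr=\tfrac13\sigma^{-1/2}\varrho(z)^{-3}\qquad(z\le\sigma).
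\end{equation}

Suppose first that $z\le0$. By \eqref{E:pos} and \eqref{E:neg},
\begin{equation}\label{E:Gneg}
|\pa_zG(z,r)|\lesssim\mathbf 1_{r<z}+\jb z^{-2}e^{-r_+}.
\end{equation}
The first term contributes $O(\sigma^{1/2}\varrho(z)^{-3})$ to \eqref{E:goal}. Splitting the integral at $r=\sigma/2$, we see that the second contributes $O(\sigma^{-4}\jb z^{-2})$. Both are $O(\varrho(z)^{-2})$, because $\sigma^{3/2}\le\varrho(z)\lesssim\sigma^{3/2}\jb z$.

Now suppose that $z\ge0$. Then
\[
|\pa_zG(z,r)|\lesssim\jb z^{-2}\mathbf 1_{r<z}+\mathbf 1_{r\ge0}\,k(z,r),\qquad
k=\jb z^{1/4}\jb r^{-3/4}e^{-|\zeta(z)-\zeta(r)|}.
\]
For $z\le\sigma$, the first term contributes $O(\sigma^{1/2}\jb z^{-2}\varrho(z)^{-3})$. This is acceptable, since either $z\ge\sigma/2$ or $\varrho(z)\gtrsim\sigma^{3/2}$. For $z\ge\sigma$ it contributes $O(\sigma/z)$.

To treat $k$, put $m=\max(z,r)$. We have $|\zeta(z)-\zeta(r)|\ge\frac23m^{1/2}|z-r|$ and $\jb m\lesssim\jb r\jb{z-r}$. Hence
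\[
k(z,r)\lesssim\jb m^{-1/2}e^{-\jb m^{1/2}|z-r|/4},\qquad\int_0^\infty k(z,r)\,dr\lesssim\jb z^{-1}.
\]
This proves \eqref{E:goal} for $z\ge\sigma$. Let $0\le z\le\sigma$. The region $m\le\sigma/2$ contributes $O(\sigma^{-5})$, which is $O(\varrho(z)^{-2})$. In the region $m\ge\sigma/2$, put $y'=\sigma^{1/2}(\sigma-r)$. Then $\sigma k\,|dr|\lesssim e^{-|y-y'|/8}|dy'|$, so this region contributes $O(\varrho(z)^{-4})$. This completes the proof of \eqref{E:Tb}.

Finally, if $f\in\cE$, then $A_b\cT_0f=f-bJ\cT_0f\in\cY$. Uniqueness and \eqref{E:Tb} give \eqref{E:res}.
\end{proof}

\subsection{Regularity of profiles}

\begin{lemma}\label{L:reg}
Let $F\in\cQ_N$. If $U\in\cX^N$ satisfies $U=\cT_bF(U)$, then $U\in H^\infty$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $b$ and $U$. By \eqref{E:profile}, $U$ is smooth and $U''=O(\jb y)$. By interpolation, $U'=O(\jb y)$ as well. Differentiating \eqref{E:profile} gives, for $j\ge0$,
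\begin{equation}\label{E:diff}
U^{(j+3)}=(1-by)U^{(j+1)}-(j+2)bU^{(j)}-\pa_y^{j+1}F(U).
\end{equation}
Thus every derivative of $U$ grows at most polynomially.

\emph{The region $y\to-\infty$.}
We show that $U^{(j)}=O(|y|^{-1})$ for all $j$. For $j=0$ this follows from \eqref{E:Tb}. Assume it up to order $j$, and let $Z=U^{(j+1)}$. By \eqref{E:diff},
\[
Z''=(1-by)Z-2B(U,Z)+O(|y|^{-1}).
\]
Hence $(|Z|^2)''\ge|Z|^2-Cy^{-2}$ on some half-line $y\le-y_0$, with $y_0\ge4$. For large $C'$ and any $\eps>0$, the function $\phi=|Z|^2-C'y^{-2}-\eps e^{-y}$ satisfies $\phi''\ge\phi$ there. It is negative at $-y_0$ and near $-\infty$, so $\phi\le0$. Letting $\eps\to0$ completes the induction.

\emph{The region $y\to+\infty$, that is, $z\to-\infty$.}
We claim that for each $n\ge2$ there is a vector $P_n$ of polynomials in $1/z$, with $P_n=O(z^{-2})$, such that $U=P_n+O(|z|^{-n})$. We may take $P_2=0$. Given $P_n$, we have $F(U)=F(P_n)+O(|z|^{-n-2})$, where $F(P_n)$ contains only powers $z^{-l}$ with $l\ge4$. Note that
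\[
\pa_z(\pa_z^2-z)z^{-l}=(l-1)z^{-l}-l(l+1)(l+2)z^{-l-3}.
\]
We can therefore find a finite combination $W_*$ of such powers with
\[
b\,\pa_z(\pa_z^2-z)W_*=F(P_n)+O(|z|^{-n-2}).
\]
Multiply $W_*$ by a smooth cutoff that equals $1$ for $z\le-2$ and $0$ for $z\ge-1$, and set $h_*=-\sigma^{-1/2}\pa_zW_*$. By \eqref{E:airy}, $f=F(U)-A_bh_*$ belongs to $\cY^N$ and is $O(|z|^{-n-2})$. By uniqueness, $U-h_*=\cT_bf$. Now \eqref{E:formula} and \eqref{E:Gneg} give
\[
U-h_*=\pi\sigma\Hi'(z)\int_\R I_1f\,dr+O\Big(\int_{-\infty}^z|f|\,dr\Big)=c\Hi'(z)+O(|z|^{-n-1})
\]
with a constant vector $c$. Expanding $\Hi'$, we obtain $P_{n+1}$. This proves the claim.

Fix $j\ge1$ and put $R_n=U-P_n$. Then $R_n=O(y^{-n})$, while $R_n^{(j+1)}$ is bounded by a power of $y$ whose exponent does not depend on $n$. On unit intervals, the sup norms satisfy
\[
\norm{R_n^{(j)}}\lesssim\norm{R_n}^{1/(j+1)}\norm{R_n^{(j+1)}}^{j/(j+1)}+\norm{R_n}.
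\]
Taking $n$ large, we get $U^{(j)}=O(y^{-2})$ as $y\to+\infty$. Hence all derivatives of $U$ lie in $L^2$.
\end{proof}

\subsection{The soliton}

Let $Q(y)=\frac32\cosh^{-2}(y/2)$. It satisfies $-Q''+Q=Q^2$ and $Q'^2=Q^2-\frac23Q^3$. Put $L=-\pa_y^2+1-2Q$. The bounded solutions of $Lf=0$ are the multiples of $Q'$. Scaling and differentiation give
\begin{equation}\label{E:Lid}
L\Lambda Q=-2Q,\qquad L(\Lambda Q)'=-2Q'(1-\Lambda Q),\qquad JQ'=\Lambda Q-Q .
\end{equation}
We have $\int Q^2=6$, $\int Q^3=\frac{36}5$ and $\int Q^4=\frac{324}{35}$. Also $\int Q^j\Lambda Q=(2-\frac1{j+1})\int Q^{j+1}$ and $(Q^2)''=4Q^2-\frac{10}3Q^3$. It follows that
\begin{equation}\label{E:ints}
\int Q'^2=\frac65,\qquad\int QQ'^2=\frac{36}{35},\qquad\int Q\Lambda Q=9,\qquad\int QQ'(\Lambda Q)'=3 .
\end{equation}

Define
\[
Kf=2\cT_0(Qf),\qquad\ell(f)=\int QQ'f,\qquad\cX^\perp=\{f\in\cX\mid\ell(f)=0\}.
\]
The operator $K$ is bounded from $\cX$ to $\cE$, and it is compact on $\cX$ by the Arzel\`a--Ascoli theorem. Since $2QQ'=(1-\pa_y^2)Q'$, we have $KQ'=Q'$ and $\ell\circ K=\ell$.

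\begin{lemma}\label{L:M}
The map $\cM(f,\alpha)=(I-K)f-\alpha Q'$ is an isomorphism from $\cX^\perp\times\R$ onto $\cX$. The second component of $\cM^{-1}h$ is $-\frac{35}{36}\ell(h)$.
\end{lemma}

\begin{proof}
The kernel of $I-K$ in $\cX$ is $\R Q'$, and $\ell(Q')=\frac{36}{35}\neq0$. Thus $\cX=\cX^\perp\oplus\R Q'$, and $I-K$ maps $\cX^\perp$ injectively into itself. By the Fredholm alternative, it is an isomorphism of $\cX^\perp$. Applying $\ell$ to $\cM(f,\alpha)=h$ gives the formula for $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{T:blowup}}\label{S:blowup}

Fix $N\ge2$, $p\in\R$ and a norm $|\cdot|$ on $\cQ_N$. Constants may depend on these, but not on $b$. We solve \eqref{E:profile} for
\begin{equation}\label{E:F}
F=F_{\mu,p}+\tilde F,\qquad\mu=2+\delta,\qquad \tilde F\in\cQ_N,\quad|\tilde F|\le b^2 .
\end{equation}
At first $b$ and $\tilde F$ are given, and $\delta$ is one of the unknowns.

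\subsection{Construction of a branch of profiles}

We write
\begin{equation}\label{E:U}
U=(Q+b\varphi,\ b\psi,\ \xi),\qquad\psi=\beta Q'+\chi,
\end{equation}
where $\varphi,\chi\in\cX^\perp$, $\beta\in\R$ and $\xi\in\cX^{N-2}$. The component $\xi$ is absent if $N=2$.

\begin{proposition}\label{P:branch}
There is $b_0>0$ with the following property. For $0<b\le b_0$ and $|\tilde F|\le b^2$, there are $\delta=\delta(b,\tilde F)$ and a nonzero $U\in H^\infty$ of the form \eqref{E:U} that solve \eqref{E:profile} with \eqref{E:F}. They satisfy
\begin{equation}\label{E:bounds}
\norm\varphi_{\cX}\lesssim1,\qquad\Big|\beta-\frac{35}8\Big|+\norm\chi_\cX+|\delta|\lesssim b .
\end{equation}
The function $\delta$ is jointly continuous in $(b,\tilde F)$.
\end{proposition}

\begin{proof}
Let $g=\cT_bJQ$. It is bounded in $\cX_b$ uniformly in $b$, and \eqref{E:res} gives $\cT_b(Q^2)=Q+bg$. Since $(1-\pa_y^2)g=JQ+bJg$, we have
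\begin{equation}\label{E:lg}
\ell(g)=\frac12\int Q'(JQ+bJg)=-\frac12\int Q\Lambda Q+O(b)=-\frac92+O(b).
\end{equation}
The equation $U=\cT_bF(U)$ is equivalent to
\begin{equation}\label{E:system}
\varphi=g+K(\varphi+\psi)+\mathcal R_1,\qquad\psi=\Big(1+\frac\delta2\Big)K\psi+\mathcal R_2,\qquad\xi=\mathcal R_3,
\end{equation}
where
\begin{align*}
\mathcal R_1&=2(\cT_b-\cT_0)\big(Q(\varphi+\psi)\big)+b\cT_b(\varphi^2+2\varphi\psi+p\psi^2)+b^{-1}\cT_b\tilde F_1(U),\\
\mathcal R_2&=\mu(\cT_b-\cT_0)(Q\psi)+\mu b\cT_b(\varphi\psi)+b^{-1}\cT_b\tilde F_2(U),\\
\mathcal R_3&=\big(\cT_b\tilde F_j(U)\big)_{3\le j\le N}.
\end{align*}
We use $\eta=\delta\beta/2$ as an unknown in place of $\delta$. Then \eqref{E:system} becomes the fixed point problem
\begin{equation}\label{E:fix}
\begin{aligned}
(\varphi,\beta)&=\cM^{-1}(g+K\chi+\mathcal R_1),\\
(\chi,\eta)&=\cM^{-1}(\beta^{-1}\eta K\chi+\mathcal R_2),\qquad\xi=\mathcal R_3 .
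\end{aligned}
\end{equation}

Fix $R\ge\norm{\cM^{-1}}(\sup_b\norm g_\cX+\norm K+1)$. For $0<r_0\le1$, let $\mathcal D$ be the closed set given by
\[
\norm\varphi_\cX\le R,\qquad|\beta-\tfrac{35}8|\le1,\qquad\norm\chi_\cX+|\eta|\le r_0,\qquad\norm\xi_\cX\le1 .
\]
By Proposition \ref{P:linear} and $|\tilde F|\le b^2$, each $\mathcal R_j$, as a map on $\mathcal D$ with values in $\cX_b$, has size $O(b)$ and Lipschitz constant $O(b)$. Since $\ell(K\chi)=0$, Lemma \ref{L:M} and \eqref{E:lg} show that the new value of $\beta$ in \eqref{E:fix} is $\frac{35}8+O(b)$. The new value of $(\chi,\eta)$ has size $O(r_0^2+b)$ and Lipschitz constant $O(r_0+b)$.

The only Lipschitz constant that is not small comes from the term $K\chi$ in the first line of \eqref{E:fix}. We therefore use the norm
\[
\norm\varphi_\cX+|\beta|+\norm\xi_\cX+(1+4\norm{\cM^{-1}}\norm K)(\norm\chi_\cX+|\eta|).
\]
If we choose first $r_0$ and then $b_0$ small, the right side of \eqref{E:fix} is a contraction of $\mathcal D$. Its fixed point satisfies $\norm\chi_\cX+|\eta|\lesssim r_0\norm\chi_\cX+b$, which gives \eqref{E:bounds}. The profile $U$ is nonzero because $\ell(\psi)\ne0$, and it lies in $H^\infty$ by Lemma \ref{L:reg}.

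To prove continuity, let $(b_n,\tilde F_n)\to(b,\tilde F)$ within the parameter set, so that $b>0$. The corresponding profiles $U_n$ are bounded in $\cX^N$. By \eqref{E:profile}, they are also bounded in $C^2$ on compact sets. Along a subsequence, $U_n$ converges locally uniformly to some $U$, and $\beta_n,\eta_n$ converge. The limits define a point of $\mathcal D$. By dominated convergence, $JU_n\to JU$ locally uniformly, so $U$ solves \eqref{E:profile} with the limiting parameters. Uniqueness in Proposition \ref{P:linear} gives $U=\cT_bF(U)$. Hence the limit is the unique fixed point in $\mathcal D$. Since this applies to every subsequence, $\delta(b_n,\tilde F_n)\to\delta(b,\tilde F)$.
\end{proof}

\subsection{The direction of the branch}

To obtain an open set of systems, we must show that $\delta$ varies with $b$. This follows from the conservation of the form \eqref{E:q}.

\begin{proposition}\label{P:delta}
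As $b\to0$,
\[
\delta(b,0)=-\frac{525}{16}b^2+O(b^3).
\]
\end{proposition}

\begin{proof}
Let $\tilde F=0$, so that $\xi=0$.

\emph{Step 1: Bounds on the tails.}
The first equation of \eqref{E:system} gives $|\varphi|\lesssim\omega_b$. By \eqref{E:res} and $\cT_0(QQ')=\frac12Q'$, the second equation reads
\[
\chi=K\chi+\frac\delta2K\psi+\mu b\cT_b(f_1+f_2),
\]
where
\[
f_1=\frac\beta2JQ'+\beta\varphi Q',\qquad f_2=J\cT_0(Q\chi)+\varphi\chi .
\]
By \eqref{E:Lid} and \eqref{E:bounds}, we have $\norm{f_1}_\cE\lesssim1$ and $\norm{f_2}_\cY\lesssim b$. The terms containing $K$ are $O(b)$ in $\cE$. Applying \eqref{E:res} to $f_1$ and \eqref{E:Tb} to $f_2$, we find
\[
|\chi|\lesssim be^{-|y|/2}+b^2\omega_b .
\]
Since $\int\omega_b^2\lesssim b^{-1}$, it follows that
\begin{equation}\label{E:tails}
\int\varphi^2\lesssim b^{-1},\qquad\int|\varphi\chi|\lesssim b,\qquad\int\chi^2\lesssim b^2 .
\end{equation}

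\emph{Step 2: The conserved quantity.}
The function \eqref{E:ansatz} is an $H^\infty$ solution of \eqref{E:sys}. Thus $\int q(u(t))\,dx=\lambda^{-3}\int q(U)\,dy$ is independent of $t$, which forces $\int q(U)=0$. We insert \eqref{E:U} and use \eqref{E:ints}, \eqref{E:bounds} and \eqref{E:tails}. The result is
\begin{equation}\label{E:mass}
(3+O(b))\,\delta=2b\int Q\chi+2b^2\beta\int\varphi Q'-\frac65b^2\beta^2+O(b^3).
\end{equation}
In particular, $\delta=O(b^2)$.

\emph{Step 3: Evaluation.}
The first two components of \eqref{E:profile} are
\begin{align*}
L\varphi&=JQ+2Q\psi+b(J\varphi+\varphi^2+2\varphi\psi+p\psi^2),\\
L\psi&=\delta Q\psi+\mu b\varphi\psi+bJ\psi .
\end{align*}
Since $L\psi=L\chi$ and $\delta=O(b^2)$, they imply
\begin{align}
L\varphi&=JQ+2\beta QQ'+O(b\jb y),\label{E:Lphi}\\
L\chi&=b\beta(2\varphi Q'+\Lambda Q-Q)+O(b^2\jb y).\label{E:Lchi}
\end{align}
Pair \eqref{E:Lchi} with $\Lambda Q$. By \eqref{E:Lid} and \eqref{E:ints},
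\[
2\int Q\chi=-b\beta\Big(2\int\varphi Q'\Lambda Q+\int(\Lambda Q)^2-9\Big)+O(b^2).
\]
Next pair \eqref{E:Lphi} with $-(\Lambda Q)'$. Using also $(JQ)'=\Lambda Q$, we get
\[
2\int\varphi Q'(1-\Lambda Q)=\int(\Lambda Q)^2-6\beta+O(b).
\]
When these two identities are substituted into \eqref{E:mass}, the terms containing $\varphi$ and $\int(\Lambda Q)^2$ cancel. What remains is
\[
\frac{3\delta}{b^2}=9\beta-6\beta^2-\frac65\beta^2+O(b).
\]
As $\beta=\frac{35}8+O(b)$, the right side equals $-\frac{1575}{16}+O(b)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T:blowup}]
By Proposition \ref{P:delta}, we can fix $b_2\in(0,b_0]$ such that $\delta_0:=-\delta(b_2,0)>0$. Let $2-\delta_0<\mu<2$. Since $\delta(b,0)\to0$ as $b\to0$, there is $b_1\in(0,b_2)$ with
\[
\delta(b_2,0)<\mu-2<\delta(b_1,0).
\]
By continuity, there is $\eps\in(0,b_1^2)$ such that
\[
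\delta(b_2,\tilde F)<\mu-2<\delta(b_1,\tilde F)\qquad\text{whenever }|\tilde F|<\eps .
\]
For each such $\tilde F$, the function $\delta(\cdot,\tilde F)$ is defined and continuous on $[b_1,b_2]$. Hence it takes the value $\mu-2$ at some $b$. Proposition \ref{P:branch} then gives a nonzero $H^\infty$ solution of \eqref{E:profile} for $F=F_{\mu,p}+\tilde F$. By \eqref{E:ansatz}, this system admits self-similar blow-up. Therefore $F_{\mu,p}\in\cB_N$.
\end{proof}

\section{Proof of Corollary \ref{C:weak}}\label{S:cor}

We call two systems equivalent if they differ by an invertible linear change of the unknowns. Equivalence preserves $\cB_N$ and its closure.

\begin{proof}[Proof of Corollary \ref{C:weak}]
(1) Let $F(e)=e$ and $\tr DF(e)=4$. Then $e\neq0$, and both eigenvalues of $B_e$ equal $1$. Complete $e$ to a basis $(e,f)$ of $\R^2$. For some real numbers $a,p,r$,
\[
B(e,e)=e,\qquad B(e,f)=ae+f,\qquad B(f,f)=pe+rf .
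\]
Replacing $f$ by $f-\frac r2e$, which changes $p$, we may assume that $r=0$. In this basis,
\[
F(u)=(u_1^2+2au_1u_2+pu_2^2,\ 2u_1u_2).
\]
If $a\neq0$, replacing $f$ by $f/a$ shows that $F$ is equivalent to $F_{2,p/a^2}$. The case $a=0$ is a limit of the cases $a\neq0$. So in every case, $F$ is a limit of systems equivalent to model systems covered by Theorem \ref{T:blowup}. For \eqref{E:cKdV} we take $e=(1,0)$.

(2) The pair $(u_1^2,u_2^2)$ satisfies the hypothesis of (1) with $e=(1,1)$. By the argument just given, \eqref{E:dec} is a limit of systems equivalent to
\[
F_{\mu,p}(u)+(0,0,u_3^2,\dots,u_N^2)\qquad\text{with }F_{\mu,p}\in\cB_N .
\]
The substitution $u_j=\eps v_j$ for $j\ge3$ multiplies the added term by $\eps$ and leaves $F_{\mu,p}$ unchanged. Since $\cB_N$ is open, each of these systems belongs to $\cB_N$.
\end{proof}

\end{document}
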